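\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Discontinuous order-disorder transition and exact thresholds for frozen and active states of the Ising model on scale free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a zero temperature quench on random scale free networks have suggested a mean field order-disorder transition near the degree exponent $\gamma=2$, and an absorbing phase above $\gamma=3$. We treat the quench rigorously on the configuration model with degrees between $1$ and $\sqrt N$. The transition lies exactly at $\gamma=2$ and is discontinuous. The limiting magnetisation is $1$ for every $\gamma<2$, is $0$ at $\gamma=2$, and tends to $0$ as $\gamma$ decreases to $2$. At the same point the spin flip rate jumps from $0$ to $1/8-3(\ln2)^2/(2\pi^2)$. It stays positive for all larger $\gamma$, so there is no second absorbing phase. Within the ordered phase, minority spins, residual energy and blinking spins appear at $\gamma=1/2$, $1$ and $4/3$ respectively, and we find their exact finite size exponents.
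\end{abstract}

\maketitle

\section{Introduction}

An Ising ferromagnet quenched to zero temperature need not find its ground state. On lattices it may stop in a metastable state, or move forever among states of equal energy as a set of ``blinkers'' keeps flipping \cite{spirin}. On random graphs the outcome depends on the density of links. H\"aggstr\"om proved that the ground state is missed when the mean degree is bounded \cite{hagg}. Gheissari, Newman and Stein proved that it is reached when the mean degree is proportional to the number of nodes \cite{gns}. For the related synchronous majority rule on Erd\H{o}s--R\'enyi graphs \cite{bcott,cklt}, Goel and Sah recently proved ordering when the mean degree is any positive power of the size \cite{goel}.

Less is known for scale free networks, whose degree distribution is $P(k)\propto k^{-\gamma}$. The mean field theory of Zhou and Lipowsky predicts ordering for all $\gamma>2$ \cite{zhou}. Castellano and Pastor-Satorras found numerically that this theory fails, and traced the failure to the correlation between a spin and its local field \cite{cps}. Rigorous results for a majority rule on power law graphs, such as those of Ref.~\cite{abf}, require a biased initial state.

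Khaleque and Sen \cite{ks} simulated random scale free (RSF) networks with minimum degree $1$ and up to $1600$ nodes. They reported a freezing transition at $\gamma\approx2.0$ and a continuous order-disorder transition at $\gamma\approx2.2$, with order parameter exponent $\beta\approx0.47$. They conjectured that both occur at $\gamma=2$. They also reported an active phase for $2\lesssim\gamma\lesssim3$, with an absorbing phase on each side.

In this paper we prove, for the configuration model with their degree distribution, that the order-disorder transition is at $\gamma=2$ and that the magnetisation jumps there from $1$ to $0$. We also locate the onset of freezing and of activity, and rule out the absorbing phase above $\gamma=3$. To our knowledge, no transition in $\gamma$ has been proved before for this quench.

Section II defines the network and the dynamics, and Section III the observables. The theorems are stated and proved in Section IV. Section V compares them with the simulations and lists what remains open.

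\section{The network model and dynamics}

\subsection{Random scale free network}

Fix $\gamma\ge0$ and put $\kappa=\lfloor\sqrt N\rfloor$, the usual cutoff for uncorrelated networks \cite{ucm}. The degrees $k_v$ of the $N$ nodes are drawn independently from
\begin{equation}
P(k)\propto k^{-\gamma},\qquad 1\le k\le\kappa .
\end{equation}
We condition on $M=\sum_vk_v$ being even. This event has probability bounded away from zero and does not affect our estimates. Node $v$ receives $k_v$ stubs, and the stubs are paired uniformly at random. The coupling $J_{vw}$ is the number of links between $v\ne w$, and $J_{vv}=0$. The degree at the end of a link has law
\begin{equation}
q_k=\frac{kP(k)}{\langle k\rangle}=\eps\,k^{1-\gamma},\qquad
\eps=\Big(\sum_{k\le\kappa}k^{1-\gamma}\Big)^{-1}.
\end{equation}
Thus $\eps\sim(2-\gamma)N^{(\gamma-2)/2}$ for $\gamma<2$, $\eps\sim2/\ln N$ for $\gamma=2$, and $\eps\to1/\zeta(\gamma-1)$ for $\gamma>2$.

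We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''. The positive constants $c,C$ may change from line to line. A set $A$ of nodes has \emph{volume} $k(A)=\sum_{v\in A}k_v$ and \emph{weight} $k(A)/M$. Let $e(A,B)$ count the stubs of $A$ whose partner belongs to $B$.

\begin{lemma}\label{links}
For fixed degrees, fixed sets $A,B$ and $\lambda\ge1$, with probability at least $1-8e^{-\lambda}$,
\begin{equation}\label{disc}
|e(A,B)-\bar e|\le C(\sqrt{\bar e\lambda}+\lambda),\qquad \bar e=k(A)k(B)/M .
\end{equation}
Hence w.h.p.\ \eqref{disc} holds (i) with $\lambda=O(\ln N)$ for polynomially many pairs chosen independently of the pairing, and (ii) with $\lambda=3(|A|+|B|)\ln N$ for all pairs.
\end{lemma}

\begin{proof}
Generate the pairing by splitting the stubs into two random halves and taking a random bijection between them. The numbers of stubs of $A$ and of $B$ in a half are hypergeometric. Given the halves, $e(A,B)$ is a sum of two hypergeometric variables. Hypergeometric variables obey the binomial Chernoff bounds \cite{hoeffding}. The first stage therefore moves the conditional mean by at most $C[k(B)\sqrt{k(A)\lambda}+k(A)\sqrt{k(B)\lambda}]/M\le 2C\sqrt{\bar e\lambda}$, and the second stage gives \eqref{disc}. Union bounds give (i) and (ii).
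\end{proof}

\subsection{Dynamics of the Ising model}

The Hamiltonian is $H=-\sum_{v<w}J_{vw}S_vS_w$, and the local field is $h_v=\sum_wJ_{vw}S_w$. The initial spins are independent fair signs. Every node has a Poisson clock of rate one. When the clock of $v$ rings, $S_v$ becomes the sign of $h_v$, or the outcome of a fair coin if $h_v=0$. This is the random sequential Glauber rule, with time measured in sweeps. The rule is monotone: if the clocks and coins are kept fixed, raising the fields can only raise the spins.

\section{Quantities calculated}

A finite system eventually enters a closed communicating class of configurations, which we call its \emph{final states}. In a final state no spin is opposed to its field, since the energy could otherwise decrease. Averages are taken over the network, the initial spins and the dynamics, and $t\to\infty$ is always taken before $N\to\infty$.

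1. Magnetisation: $m=N^{-1}\sum_vS_v$, and $m_{sat}=\lim_{t\to\infty}\Ex|m(t)|$.

2. Residual energy: $E_{sat}$ is the limiting mean of $2/N$ times the number of \emph{broken links}, those which join opposite spins.

3. Spin flip rate: $P_{sat}$ is the limiting mean number of flips per spin and unit time. It equals half the limiting mean fraction of nodes with zero field. A \emph{blinker} is a spin that is not constant over the final states.

4. Freezing probability: $F$ is the probability that $|m|<1$ in the final states.

\section{Results}

\subsection{Phase diagram}

\begin{theorem}[Ordered phase]\label{t1}
Let $0\le\gamma<2$. Then $m_{sat}\to1$ and $P_{sat}\to0$. Moreover:

(a) $F\to0$ for $\gamma<1/2$, $F\to1-e^{-3/16}$ for $\gamma=1/2$, and $F\to1$ for $\gamma>1/2$.

(b) For $\gamma>1/2$, w.h.p.\ the final states have $1-|m|=(1+o(1))(2-\gamma)P(1)N^{(\gamma-2)/2}$.

(c) W.h.p.\ the final number of broken links is zero for $\gamma\le1$, and of order $N^{\gamma-1}$ for $\gamma>1$.

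(d) W.h.p.\ the number of blinkers is zero for $\gamma<4/3$, and of order $N^{(3\gamma-4)/2}$ for $\gamma>4/3$.
\end{theorem}

\begin{theorem}[Discontinuous transition]\label{t2}
Let
\begin{equation}
P_*=\frac18-\frac{3(\ln2)^2}{2\pi^2}\approx0.052 .
\end{equation}
At $\gamma=2$ we have $m_{sat}\to0$, $P_{sat}\to P_*$ and $E_{sat}\sim\langle k\rangle/2\sim3\ln N/(2\pi^2)$. For $\gamma=2+\delta$ with $\delta>0$ sufficiently small,
\begin{equation}
\limsup_{N\to\infty}\Big(m_{sat}+|P_{sat}-P_*|+\Big|\frac{2E_{sat}}{\langle k\rangle}-1\Big|\Big)\le C\delta\,(\ln\delta)^2,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[No second absorbing phase]\label{t3}
For every $\gamma>2$ we have $F\to1$, $\limsup m_{sat}<1$ and $\liminf P_{sat}>0$.
\end{theorem}

\subsection{Symmetry breaking for $\gamma<2$}

We first show that a definite majority forms within a very short time. The amplification of a small lead by nodes of high degree is familiar from Refs.~\cite{bcott,gns}. We establish it by damage spreading between two ordered copies of the system.

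In this subsection and the next, constants may depend on $\gamma$. Put
\[
\ell=\lceil\ln N\rceil,\quad \eta=\kappa^{-1/2},\quad T=\ell^2\eta,\quad \Delta=\eta/\ell,\quad n=M/\kappa .
\]
Here $T$ is a time. Call $v$ a \emph{hub} if $k_v\ge\kappa/2$, and a \emph{core} node if $k_v\ge\kappa^{0.99}$. Let $R$ be the set of nodes with $k_v\ge\kappa/\ell$. Let $U$ be the set of nodes that ring in $[0,T]$, and $W$ the set of core nodes that ring exactly once in $[0,T]$.

A set selected independently node by node has a volume whose variance is at most $\kappa$ times its mean. The inequalities of Chebyshev and Markov thus give, w.h.p., all the weights quoted below. In particular $\kappa^{1+c}\le n\le N$, the hubs have weight at least $c$, $R$ has weight $1-o(1)$, and the core has weight $1-O(\kappa^{-c})$. The set $U$ has weight $O(T)$, and $U\setminus W$ has weight at most $\Delta$. By Lemma~\ref{links}(i) every node has $O(\ell)$ loops, which the error terms below absorb.

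For $t\le T$ write $h_v(t)=x_v+y_v(t)$, where the constant $x_v$ comes from neighbours outside $U$ and $y_v$ from neighbours in $U$. Define
\[
\mu(t)=\frac1M\sum_{v\in W}k_vS_v(t).
\]

\begin{lemma}\label{field}
W.h.p.\ the network and the clocks have the following property. For every spin history on $[0,T]$ that changes only at rings, there is a set $X$ of at most $n\kappa^{-0.95}$ nodes such that
\begin{equation}\label{mf}
y_v(t)=k_v[\mu(t)+O(\Delta)]\quad\text{for all core nodes }v\notin X\text{ and all }t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Take $A\subset W$, and let $B$ consist of the core nodes with $e(v,A)/k_v-k(A)/M>\Delta$. Lemma~\ref{links}(ii), with $\bar e=O(Tk(B))$, gives
\[
\Delta\,k(B)\le C(T/\Delta)(|W|+|B|)\ell .
\]
Since $k(B)\ge\kappa^{0.99}|B|$ and $|W|\le CTM\kappa^{-0.99}$, we get $|B|\le Cn\ell^7\kappa^{-0.98}$. Deviations below $-\Delta$ obey the same bound. Apply this to the plus and the minus nodes of $W$ at the $\ell^3+1$ multiples of $\Delta$ in $[0,T]$, and let $X$ be the union of the resulting sets. The nodes ringing between two such times have weight $O(\Delta)$, as does $U\setminus W$. By Lemma~\ref{links}(i), each core node $v$ has $O(\Delta k_v)$ links to them. This proves \eqref{mf}.
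\end{proof}

\begin{lemma}\label{break}
W.h.p.\ $|\mu(T)|\ge cT$.
\end{lemma}

\begin{proof}
\emph{Independent fields.} Condition on the degrees, the clocks, the initial spins and the links inside $U$. Let $\theta$ be the degree-weighted mean spin outside $U$. The remaining stubs of $U$ sample a fraction $O(T)$ of the outside stubs without replacement. For an urn with two colours, the colour sequences obtained with and without replacement have total variation distance at most a constant times the sampling fraction \cite{df}. At a cost $O(T)$ in probability, we may therefore take the $x_v$, $v\in U$, to be independent sums of independent signs of mean $\theta$. For $v\in W$ the sum has between $k_v/2$ and $k_v$ terms.

Construct this system on $U$ simultaneously for every value $\vartheta$ of the mean, with the signs increasing in $\vartheta$. Use the same clocks, coins and initial spins in all copies. Given the degrees and clocks, this family is independent of $\theta$. Consider the grid $\vartheta=j/(\ell\sqrt n)$, $|j|\le\ell^2$, on which $|\vartheta|=o(\eta)$. We reveal $x_v$ at the first ring of $v$. A copy \emph{escapes} if $|\mu(t)|\ge\eta$ at some time $t\le T/2$.

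\emph{A copy that escapes has $|\mu(T)|\ge cT$.} When $v\in W$ rings, $\mu$ changes by
\[
\frac{k_v}M\big[\bar S_v+(S_v^{\rm new}-\bar S_v)-S_v(0)\big],
\]
where $\bar S_v$ is the conditional mean of the new spin. The sums of the second and of the third terms are martingales, each in its own filtration, with variance $O(T/n)$. By the maximal inequality they stay below $\Delta$ in absolute value, except with probability $O(T\ell^2)$. W.h.p.\ this holds at all grid points. The first terms of the nodes in $X$ contribute at most $\kappa^{-0.95}=o(\eta)$.

While $\mu\ge\eta/2$, every other node of $W$ has $y_v\ge\eta k_v/3$ by \eqref{mf}. The binomial local limit theorem then gives $\bar S_v\ge\sqrt{k_v}\,(c\eta-C|\vartheta|)$. This is positive, and at least a positive constant for a hub. So once $\mu$ reaches $\eta$ it does not fall below $\eta/2$, and the hubs ringing in $(T/2,T]$ raise it to $cT$. The negative case is symmetric.

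\emph{Of two adjacent grid copies, at least one escapes.} Suppose that neither of $\vartheta<\vartheta'$ escapes, and let $X,X'$ be their exceptional sets. A hub $v\in W\setminus(X\cup X')$ then sees $-2\sqrt\kappa\le y_v\le y_v'\le2\sqrt\kappa$. Each value of $x_v$ of the right parity within $3\sqrt\kappa$ of zero has probability at least $c\eta$. Hence the probability that $v$ becomes $+1$ grows by at least $c\eta$ when $y_v$ grows by $2$, and its derivative in $\vartheta$ is at least $c/\eta$. By monotonicity, the conditional probability that $v$ takes different values in the two copies is
\begin{equation}\label{pv}
p_v\ge c\,[\eta(y_v'-y_v)+(\vartheta'-\vartheta)/\eta].
\end{equation}
For adapted indicators $\xi_v$ with conditional means $p_v$, the exponential supermartingale gives
\begin{equation}\label{mart}
\Pr\Big(\sum p_v\ge s,\ \sum\xi_v\le s/2\Big)\le e^{-s/8}.
\end{equation}

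Divide $[0,T/2]$ into $\ell$ equal rounds. The hubs of $W$ ringing in any one round have weight at least $c\ell\eta$. Let $D_r$ be the set of those of round $r$ that take different values in the two copies. They keep these values until time $T$. The second term of \eqref{pv}, with \eqref{mart}, gives $|D_1|\ge c\sqrt n$.

Suppose $|D_r|\ge c\sqrt n$. Then $|X\cup X'|\le C\kappa^{0.05}|D_r|$, and Lemma~\ref{links}(ii) gives $e(D_r,X\cup X')=O(\kappa^{0.1}|D_r|)$. By Lemma~\ref{links}(i), every hub has at least $c\ell/\eta$ links to the hubs of $W$ in round $r+1$. Since $y'_v-y_v\ge2e(v,D_r)$ in that round, its $p_v$ sum to at least $c\ell|D_r|$. Thus $|D_{r+1}|\ge3|D_r|$, outside an event of probability $e^{-c\sqrt n}$. After $\ell$ rounds we get $|D_\ell|>N$, which is impossible.

\emph{Conclusion.} By monotonicity, the values of $\vartheta$ with $|\mu(T)|<cT$ form an interval. W.h.p.\ it contains no two adjacent grid points, so its part in $[-\ell/\sqrt n,\ell/\sqrt n]$ has length at most $2/(\ell\sqrt n)$. The variance of $\theta$ is $O(1/n)$, so w.h.p.\ $|\theta|\le\ell/\sqrt n$. Finally, a sum of independent fair signs in which $j$ coefficients are at least $a$ lies in a given interval of length $a$ with probability $O(j^{-1/2})$ \cite{erdos}. For $\theta$ the hubs outside $U$ give $j\ge cn$ and $a=1/(2n)$. Hence $\theta$ lies in our interval with probability $O(1/\ell)$.
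\end{proof}

\subsection{Final states for $\gamma<2$}

We return to the actual network, and assume by symmetry that $\mu(T)\ge cT$. As in Ref.~\cite{cklt}, we use the even distribution of the links to turn a lead into order.

\emph{The nodes of $R$ end with spin $+1$.} For $v\in R$, Lemma~\ref{links}(i) gives $|x_v|\le k_v|\theta|+C\sqrt{k_v\ell}=o(Tk_v)$. So $h_v(T)\ge cTk_v$ on $R\setminus X$.

Consider a fictitious evolution after time $T$, in which a ringing node becomes $+1$ if it lies in $R$ and $-1$ otherwise. For $s=\Delta,2\Delta,4\Delta,\dots$ up to $1$, the minus nodes of $R\setminus U$ that ring in $(T,T+s]$ have weight at least $cs$. The nodes outside $R$ that ring in this interval have weight $o(s)$, and all nodes outside $R$ have weight $o(1)$. These sets do not depend on the pairing. By Lemma~\ref{links}(i), the fictitious field at $v\in R$ never drops below $h_v(T)-O(\Delta k_v)$.

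Start with $B=X$, and add each node of $R$ to $B$ when its true field first becomes nonpositive after time $T$. Nodes of $R\setminus B$ follow the fictitious evolution. Each added node $v$ therefore has at least $cTk_v\ge\sqrt\kappa$ links to earlier members of $B$. Put $j=\lceil n\kappa^{-0.9}\rceil$. Lemma~\ref{links}(ii) gives
\begin{equation}\label{sparse}
e(A,A)\le C\kappa^{0.1}|A|\qquad\text{whenever }|A|\le2j .
\end{equation}
If $j$ nodes were added, $B$ would violate \eqref{sparse} at that moment. Hence $|B|\le2j$ forever.

In a final state the minus nodes of $R$ lie in $B$. Each has a nonpositive field and only $o(k_v)$ links leaving $R$. So each has at least $k_v/3$ links to other minus nodes of $R$. By \eqref{sparse} there can be no such nodes.

\emph{Minus spins survive only at bounded degree.} Every core node has most of its links in $R$, so it also ends with spin $+1$. For a non-core node of degree $k$, expose its stubs one at a time. The probability that at least half of them fail to reach the core is at most $2^k(C\kappa^{-c})^{k/4}$. This is below $N^{-2}$ for $k\ge K_0$, where $K_0>3$ is a suitable constant. So w.h.p.\ all final minus spins lie in the subgraph $\Gamma$ induced by the nodes of degree less than $K_0$.

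Put $N_1=NP(1)$. Each fixed degree $k$ occurs $(1+o(1))N_1k^{-\gamma}$ times, and $N_1/M\sim\eps$. The expected number of connected sets of $j$ nodes in $\Gamma$ is $O(N_1\eps^{j-1})$. The expected number of cycles of length $j\ge1$ is $O(\eps^j)$. Since $\eps$ decays as a power of $N$, w.h.p.\ $\Gamma$ is a forest with components of bounded size.

Fix a tree on $j$ nodes, together with the degrees of these nodes in the whole network. Each prescribed link occurs with probability $(1+o(1))/M$, the other stubs leave $\Gamma$ with probability $1-o(1)$, and distinct components are disjoint. The number of components of this shape therefore has $r$th factorial moment
\begin{equation}\label{count}
(1+o(1))\,(aN_1\eps^{j-1})^r ,
\end{equation}
where $a>0$ depends on the shape. According as its mean tends to zero, to a positive constant or to infinity, this number is w.h.p.\ zero, asymptotically Poisson, or concentrated about the mean. For an isolated pair of nodes, $a=1/2$.

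\begin{proof}[Proof of Theorem~\ref{t1}]
Consider a connected cluster of minus spins in a final state. It cannot be a single node, which would be opposed to its field. If it has two nodes and is not an isolated pair, one of them has degree $2$ and zero field. That node can flip and leave a single minus node, which is again impossible. Every minus cluster is thus an isolated pair or has at least three nodes.

A broken link therefore requires a component of $\Gamma$ with at least three nodes. A blinker lies in $\Gamma$, and in some final state it has spin $+1$ and zero field. It then touches a minus cluster, so it requires a component with at least four nodes. By \eqref{count}, the numbers of broken links and of blinkers are w.h.p.\ $O(N_1\eps^2)$ and $O(N_1\eps^3)$ when these quantities diverge, and zero when they tend to zero.

For the lower bounds, call a node of degree $3$ with two neighbours of degree $1$ a \emph{fork}. If its three spins agree initially, they never change. A minus fork attached directly to a node outside $\Gamma$ gives a broken link. If it is attached through a node of degree $2$, that node is a blinker. By \eqref{count}, the numbers of these structures are of order $N_1\eps^2$ and $N_1\eps^3$ when these diverge. This holds for forks of either sign, so it does not matter which sign wins.

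Now $N_1$ is of order $N^{(1+\gamma)/2}$, $N/\ln N$ or $N$, for $\gamma<1$, $\gamma=1$ or $\gamma>1$ respectively. This proves (c) and (d).

The isolated pairs have mean number $(1+o(1))N_1\eps/2$, and each ends with an independent fair sign. When $N_1\eps\to\infty$ they dominate the minority, and $1-|m|\sim N_1\eps/N$. This is (b). We have $N_1\eps\to0$ for $\gamma<1/2$ and $N_1\eps\to\infty$ for $\gamma>1/2$. At $\gamma=1/2$ we have $N_1\eps\to3/4$, so the number of minority pairs is asymptotically Poisson with mean $3/16$. This proves (a). The limits of $m_{sat}$ and $P_{sat}$ follow.
\end{proof}

\subsection{Pinning at and just above $\gamma=2$}

Neighbours of low degree tend to copy a node and so hold it in place. This is a source of the correlation observed in Ref.~\cite{cps}, and pinning by leaves also appears in an example of Ref.~\cite{filw}. We show that at $\gamma=2$ this reaction outgrows the collective instability. The proof predicts most spin histories from the initial data, and then shows that wrong predictions cannot multiply.

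In this subsection $\gamma\ge2$, so $q_k\le\eps/k$. We assume that $\eps$ is below a small absolute constant, and all constants are absolute. Unless stated otherwise, $o(\cdot)$ refers to $N\to\infty$ at $\gamma=2$, or to $N\to\infty$ followed by $\gamma\downarrow2$. We now put
\[
L=\ln(1/\eps),\qquad K=\eps^{-1/2},\qquad T=L,\qquad u(t)=1-e^{-t}.
\]
A node is \emph{small} if its degree is at most $K$, and \emph{large} otherwise.

Suppose a node of degree $k$ has one plus neighbour, and its other neighbours carry independent fair signs. After an update its mean spin is $a_k=\binom{2j}{j}4^{-j}$, where $j=\lfloor k/2\rfloor$. Integrating the series $\sum_j\binom{2j}j4^{-j}x^{2j}=(1-x^2)^{-1/2}$ gives the classical sums
\begin{equation}\label{sums}
\sum_{k\ \rm odd}\frac{a_k}k=\frac\pi2,\qquad
\sum_{k\ \rm even}\frac{a_k}k=\ln2,\qquad
\sum_{k\ \rm even}\frac{a_k}{k^2}=\frac{\pi^2}{24}-\frac{(\ln2)^2}2 ,
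\end{equation}
all over $k\ge1$. Put $\Lambda=\pi/2+\ln2=2.2639\ldots$, so that $\sum_{k\le K}q_ka_k=\eps(\Lambda+o(1))$. The proof rests on three inequalities:
\begin{equation}\label{three}
\Lambda-\ln\tfrac54>2.04,\qquad \Lambda+\ln\tfrac54<2.49,\qquad \tfrac\pi2-\ln\tfrac52+\tfrac12>1.15 .
\end{equation}

\subsubsection{Initial data}

The \emph{mark} of a stub is the initial spin at the other end of its link. Its \emph{type} is the pair formed by the initial spin of its own node and its mark. The \emph{data} of a node are its degree, initial spin, marks, clock and coins. Given all data, the pairing is uniform subject to type $(s,s')$ being joined to type $(s',s)$. An \emph{ideal stub} of a given type belongs to a node with degree law $q_k$, independent fair signs as its other marks, and its own independent clock and coins.

\begin{lemma}\label{sample}
Fix $\gamma\ge2$. Take polynomially many functions $\phi$ of a stub and the data of its node, with $|\phi|\le2$. Suppose that each vanishes unless the node has rung by a time $t\le\infty$. Each pair $(\phi,t)$ may depend on the clock of one specified node. Then w.h.p.\ the average of every $\phi$ over the stubs of each type equals its mean for an ideal stub, up to an error $o(\eps u(t)+\kappa^{-2/3})$ as $N\to\infty$.
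\end{lemma}

\begin{proof}
The specified node contributes only $O(\kappa/M)=O(1/\kappa)$, so we may condition on its clock. Let $\theta=M^{-1}\sum_vk_vS_v(0)$. Its variance given the degrees is $\sum_vk_v^2/M^2=o(1/\kappa)$ in probability. Thus w.h.p.\ $\theta=o(\kappa^{-1/2})$, and also $\sum_vk_v^{3/2}=O(\eps M\sqrt\kappa)$.

Given the spins and the numbers of stubs of the four types, the marks are uniformly arranged. The same is true for independent marks of mean $\theta$. By Lemma~\ref{links}, the true numbers are w.h.p.\ within $O(\sqrt{M\ln N})$ of their means under independent marks. Any such values have probability at least $N^{-C}$ under independent marks. It is therefore enough to treat independent marks, with failure probability $e^{-c(\ln N)^2}$.

The marks of a node of degree $k$ can be coupled to fair marks so that they differ with probability $O(|\theta|\sqrt k)$. The mean effect on the average of $\phi$ is $O(u(t)|\theta|\eps\sqrt\kappa)=o(\eps u(t))$. With fair marks the data of the nodes are independent and give the ideal mean. In both steps we sum independent terms of size $O(\kappa)$, and $M\ge\kappa^2$. Bernstein's inequality with $\lambda=(\ln N)^2$ bounds the fluctuations by $O(\sqrt{u(t)\lambda/\kappa}+\lambda/\kappa)$. Each type has $(1+O(N^{-c}))N\langle k\rangle/4$ stubs. These errors are small enough because $\eps\ge c/\ln N$.
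\end{proof}

\subsubsection{The prediction}

Let $v$ be a large node of degree $k$, with first ring at time $\tau_v$. Then $u_v=u(\tau_v)$ is uniform on $[0,1]$. Let $g_v$ be $-S_v(0)$ times the sum of the marks of $v$. Apart from loops, this is the field that initially opposes $v$. Provided $|g_v|\le k^{2/3}$, we call $v$
\begin{align*}
\text{\emph{holding}}&\quad\text{if }g_v<2\eps ku_v-k^{1/3},\\
\text{\emph{firm}}&\quad\text{if it is holding and }g_v<\eps k-k^{1/3},\\
\text{\emph{turning}}&\quad\text{if }g_v>\tfrac52\eps ku_v+k^{1/3}\text{ and }\tau_v\le T/2 .
\end{align*}
For $t\le T$, the predicted spin $\hat S_v(t)$ is $S_v(0)$ if $t<\tau_v$ or $v$ is holding. It is $-S_v(0)$ if $t\ge\tau_v$ and $v$ is turning. For $t>T$ it is $S_v(0)$ for firm nodes and $-S_v(0)$ for turning nodes. In all other cases we make no prediction and put $\hat S_v(t)=0$. The node \emph{fails} at the first time when $\hat S_v\ne0$ and $S_v\ne\hat S_v$. Only holding and turning nodes can fail, and only at their rings.

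We estimate the weights of these classes for degree law $q_k$ and fair marks. Let $G$ be a standard normal variable. For $0<\alpha<\beta$, the Berry--Esseen theorem gives
\begin{align}
\sum_{k>K}q_k\Pr(\alpha\eps k-k^{1/3}\le g\le\beta\eps k+k^{1/3})
&\le\sum_{k>K}\frac\eps k\Big[\Pr(\alpha\eps\sqrt k\le G\le\beta\eps\sqrt k)+O(k^{-1/6})\Big]\nonumber\\
&\le\eps\,[\ln(\beta/\alpha)+O(K^{-1/6})].\label{window}
\end{align}
Indeed, $G>0$ has probability $1/2$, and then $k$ is confined to an interval whose ends have ratio $(\beta/\alpha)^2$.

The nodes with $|g|>k^{2/3}$ have weight $o(\eps)$. Given $u_v$, the same normal approximation bounds the weight of all non-firm nodes, small ones included, by $C\eps\ln(1/(\eps u_v))$. In particular, the non-firm nodes with $\tau_v>T/2$ have weight $o(\eps)$. Integration over $u_v$ now gives the following.

(A) For $t\le T$, the large nodes with $\hat S(t)=0$ have weight at most $\eps u(t)[\ln\frac54+o(1)]$.

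(B) For $t>T$, their weight is at most
\[
\eps\int_0^1\ln\frac{5u/2}{\min(2u,1)}\,du+o(\eps)=\eps\,[\ln\tfrac52-\tfrac12+o(1)].
\]

(C) The non-firm nodes that have rung by time $t$ have weight $O(z\ln(1/z))$, where $z=\eps u(t)$. All non-firm nodes together have weight $O(\eps L)$.

(D) By spin reversal symmetry, $\hat S(t)-S(0)$ has mean zero on the large nodes.

The class of a node depends on $g$ through a bounded number of thresholds. Prescribing one mark therefore changes these quantities by $O(u(t)\sum_{k>K}q_kk^{-1/2})=o(\eps u(t))$. With this error they apply to an ideal stub with a given mark and a fair spin.

\subsubsection{The field on a large node}

Fix a holding or turning node $v$ of degree $k$. By symmetry take $S_v(0)=+1$. A small neighbour of $v$ is \emph{clean} if all its other stubs lead to firm nodes. We bound the field on $v$ by one \emph{check} at each ring $t\le T$ of $v$. If $v$ is firm or turning, one more check covers all later times; we assign it the time $t=\infty$.

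At a ring $t\le T$, give each stub of $v$, leading to a node $w$, two estimates $Y^-\le Y^+$:
\begin{itemize}
\item If $w\neq v$ is large and $\hat S_w(t)\ne0$, both equal $\hat S_w(t)$.
\item If $w$ is small and has not yet rung, both equal $S_w(0)$.
\item If $w$ is small and clean, both equal the spin it would have if $v$ followed $\hat S_v$ and its other neighbours never flipped.
\item In all other cases $Y^\pm=\pm1$.
\end{itemize}
For the last check put $\sigma=\hat S_v(\infty)$. Set $Y=1$ if $w\ne v$ is large and $\hat S_w(\infty)=\sigma$. Also set $Y=1$ if $w$ is small and clean, rings in $(T/2,T]$, and has a strict majority for $\sigma$ when $v$ is counted as $\sigma$ along with its other marks. Otherwise set $Y=-1$.

A stub of $v$ is \emph{corrupt} if it leads to a node that has already failed, or to a small node with another link to such a node. As long as $v$ has not failed, each stub that is not corrupt contributes between $Y^-$ and $Y^+$ to $h_v(t)$. For every $t>T$, it contributes at least $Y$ to $\sigma h_v(t)$.

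We compare the sums of these estimates with sums of independent terms, using the tolerance
\[
b=b_v(t)=\frac{\eps ku(t)+k^{1/3}}{400}.
\]
Condition on data for which Lemma~\ref{sample} holds. For each stub of $v$, draw a uniform stub of the matching type. If it belongs to a small node, make a similar draw for each other stub of that node. Make all draws independently and with replacement. Call the draws that stem from one stub of $v$ a \emph{branch}.

\emph{Means.} The last ring of a small node before $t$ has density $e^{s-t}$ at time $s$. If it has degree $j$ and is treated as clean, its mean change of spin is therefore $a_jr(t)$, where
\[
r(t)=\int_0^te^{s-t}\hat S_v(s)\,ds .
\]
By (C), a small node is unclean with probability $O(K\eps L)$. Since $K\eps L^2\to0$, unclean nodes have an effect $o(\eps u(t)+\kappa^{-2/3})$ per branch. In the last check, a strict majority for $\sigma$ has probability $(1+a_j)/2$ for odd $j$ and $1/2$ for even $j$. The small nodes that do not ring in $(T/2,T]$ have weight $o(\eps)$.

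The differences $Y^\pm-S_w(0)$ and $Y-\sigma S_w(0)$ vanish unless $w$ is non-firm and has rung, or $w=v$. By (C), they are nonzero with probability at most $p$, where
\begin{equation}\label{p}
p=O(z\ln(1/z)+\kappa^{-2/3}),\qquad z=\eps u(t),\qquad\text{so that}\quad kp=O(b\ln k).
\end{equation}
The imbalance between the plus and minus marks of $v$ thus affects the mean of their sum by $O(|g_v|p)=o(b)$. Combining Lemma~\ref{sample} with (A), (B), (D) and \eqref{sums}, we obtain
\begin{align}
\Ex\sum Y^-&\ge-g_v+\eps k\,[\Lambda r(t)-u(t)\ln\tfrac54]-b,\nonumber\\
\Ex\sum Y^+&\le-g_v+\eps k\,[\Lambda r(t)+u(t)\ln\tfrac54]+b,\label{means}\\
\Ex\sum Y&\ge-\sigma g_v+\eps k\,[\tfrac\pi2-\ln\tfrac52+\tfrac12]-b .\nonumber
\end{align}

\emph{Fluctuations.} Call $v$ \emph{defective} at a check if a sum in the true network differs by more than $2b$ from its mean for independent branches. For any $z\in[N^{-1/11},\eps]$ with $\eps u(t)\le z$, we claim that
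\begin{equation}\label{defect}
\Pr(v\text{ is defective at this check}\mid\text{data})\le z^{20}.
\end{equation}

First take independent branches. By \eqref{p} and Bernstein's inequality, a deviation greater than $b$ has probability at most $2\exp(-ck^{1/3}/\ln k)$. This is at most $z^{21}$ when $k\ge z^{-1/2}$. When $k<z^{-1/2}$ we have $kp\le z^{0.4}$. The deviation then needs at least $b/3$ nonzero differences, which has probability at most $(kp)^{b/3}\le z^{21}$. Here we used that $b\ge K^{1/3}/400$ is large.

Next expose the true pairing branch by branch. Use each draw as the true partner if it is available, and otherwise redraw among the available stubs. A \emph{collision} is a draw that falls on a stub of $v$, on a paired stub, or on a small node already met. After a collision, complete that one link and abandon the branch. This spoils at most two branches, the second only if the link returns to $v$. All other branches agree with the independent ones.

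There are at most $kK$ draws, and each collides with conditional probability $O(kK^2/M)$. The probability of at least $b/4$ collisions is therefore at most $(CK^3k^{5/3}/M)^{b/4}\le N^{-3}$. Fewer collisions change a sum by at most $b$. This proves \eqref{defect}.

\begin{lemma}\label{nofail}
If $v$ fails at time $t$, then either it is defective at the corresponding check, or it has more than $b_v(t)/2$ corrupt stubs.
\end{lemma}

\begin{proof}
Otherwise the true field obeys the bounds \eqref{means} with $b$ replaced by $4b=(\eps ku(t)+k^{1/3})/100$. We use \eqref{three} to show that $v$ then follows its prediction.

If $v$ is holding and $\tau_v\le t\le T$, then $r(t)=u(t)\ge u_v$. Hence $h_v(t)\ge-g_v+2\eps ku_v-k^{1/3}>0$.

If $v$ is turning and $\tau_v\le t\le T$, then
\[
r(t)=-1+(1-u(t))\frac{1+u_v}{1-u_v}\le2u_v-u(t).
\]
So $\Lambda r(t)+(\ln\frac54+0.01)u(t)\le\frac52u_v$, and $h_v(t)\le-g_v+\frac52\eps ku_v+k^{1/3}<0$.

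If $t>T$, then $\sigma h_v(t)\ge-\sigma g_v+\eps k-k^{1/3}$. This is positive both for a firm node ($\sigma=1$) and for a turning node ($\sigma=-1$).
\end{proof}

\subsubsection{Failures do not spread}

\begin{lemma}\label{closure}
For large $N$, with probability $1-O(\eps)$, the nodes that ever fail have weight at most $\eps^4$.
\end{lemma}

\begin{proof}
Let $z$ range over those of the numbers $\eps,\eps/2,\eps/4,\dots$ that are at least $N^{-1/11}$. For a set $D$ of large nodes put
\[
\|D\|_z=K^{1/3}|D|+z\,k(D).
\]
Call a stub of $D$ \emph{internal} if it leads to $D$, or to a small node with another link to $D$. Fix $c_0>0$. We first show that w.h.p., for all $z$,
\begin{equation}\label{internal}
\|D\|_z\le2z^5M\quad\text{implies that $D$ has fewer than $c_0z^5M$ internal stubs.}
\end{equation}
Expose the at most $2z^4M$ stubs of $D$ in turn. Each step lands in $D$, or in a small node already reached, with conditional probability $O(Kz^4)$. The number of internal stubs is at most twice the number of such steps. The probability of at least $j=c_0z^5M/2$ such steps is at most $(CKz^3)^j\le z^{2j}$. The set $D$ has at most $d=2z^5M/K^{1/3}$ nodes. For small $\eps$ there are thus at most $(eN/d)^d\le z^{-6d}\le z^{-j}$ choices of $D$. Since $z^5M\ge N^{6/11}$, a union bound proves \eqref{internal}.

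A node has on average at most $T+1$ checks. By \eqref{defect}, the set of nodes that are defective at some check with $\eps u(t)\le z$ has mean size at most $z^{19}M$ in the norm $\|\cdot\|_z$. By Markov's inequality, with probability $1-O(\eps)$ its size is at most $z^5M/16$ for all $z$. For the smallest $z$ we have $z^{19}M\to0$, so this set is w.h.p.\ empty.

Let $D_z$ be the set of nodes that fail at times with $\eps u(t)\le z$. We show by induction that $\|D_z\|_z\le z^5M$. For the smallest $z$ the set $D_z$ is empty, since by Lemma~\ref{nofail} the first node to fail is defective.

If the bound holds for $z/2$, then $\|D_{z/2}\|_z\le2\|D_{z/2}\|_{z/2}\le z^5M/16$. Suppose it is false for $z$, and let $D$ be the set of failed nodes at the moment when its size first exceeds $z^5M$. A single node adds at most $2\kappa$, so $\|D\|_z\le2z^5M$. At least $\frac78z^5M$ of this size comes from nodes that failed without a defect at times with $\eps u(t)>z/2$. By Lemma~\ref{nofail}, each such node $v$ has at least $\|\{v\}\|_z/1600$ internal stubs. This contradicts \eqref{internal} with $c_0=1/2000$. The case $z=\eps$ covers all times and gives $k(D_\eps)\le\eps^4M$.
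\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
A firm node that does not fail never flips. By (C) and Lemmas~\ref{sample} and \ref{closure}, with probability $1-O(\eps)$ the nodes that ever flip have weight $O(\eps L)$. The initial fraction of broken links tends to $1/2$, and it can change only by $O(\eps L)$. This gives the statements about $E_{sat}$.

Given the data, a stub leads to a non-firm node with probability $O(\eps L)$. The mean fraction of nodes with a non-firm neighbour is therefore at most
\[
\sum_kP(k)\min(1,Ck\eps L)=O(\eps L^2).
\]
At most $\eps^4M=O(\eps^3N)$ nodes have a neighbour that fails, and a vanishing fraction have loops. Every other node feels a constant field, equal to the sum of its marks. It ends aligned with this field, or flips at rate $1/2$ if the field is zero.

By Lemma~\ref{sample}, among nodes of fixed degree $k$ the empirical law of the sum of marks converges, as $N\to\infty$, to that of $k$ fair signs. This law is symmetric. It has mass $a_k$ at zero for even $k$, and none for odd $k$. Up to terms that vanish as $N\to\infty$, we conclude that
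\[
m_{sat}=O(\eps L^2),\qquad P_{sat}=\frac12\sum_{k\ \rm even}P(k)a_k+O(\eps L^2).
\]
At $\gamma=2$ we have $\eps\to0$ and $P(k)\to6/(\pi k)^2$, so \eqref{sums} gives $P_{sat}\to P_*$. At $\gamma=2+\delta$ the limit of $\eps$ is of order $\delta$, and the limiting degree law differs from $6/(\pi k)^2$ by $O(\delta)$ in total variation. This gives the stated bound.
\end{proof}

\subsection{Activity for all $\gamma>2$}

\begin{proof}[Proof of Theorem~\ref{t3}]
A local obstruction suffices here, in the spirit of Ref.~\cite{hagg}. Consider the tree on seven nodes in which a node of degree $2$ joins two forks. First and second moments, computed as in \eqref{count}, show that w.h.p.\ the network has $(1+o(1))NP(2)q_3^2q_1^4$ such components. With probability $1/32$, one fork starts all plus and the other all minus. Both forks are then frozen, and the middle spin flips at rate $1/2$ forever. Hence
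\begin{equation}
\liminf_{N\to\infty}P_{sat}\ge\frac{2^{-\gamma}\,3^{2-2\gamma}}{64\,\zeta(\gamma)\,\zeta(\gamma-1)^6}>0 .
\end{equation}
The same components keep a positive density of spins of each sign. This gives the other two claims.
\end{proof}

\section{Discussions and conclusions}

On the RSF network considered here, $m_{sat}\to1$ if and only if $\gamma<2$. The same condition is necessary and sufficient for $P_{sat}\to0$. The order-disorder and active-absorbing transitions therefore coincide at $\gamma=2$, as conjectured in Ref.~\cite{ks}. Both are jumps, so there is no order parameter exponent $\beta\approx1/2$. If activity means the presence of even one blinker, its threshold is instead $\gamma=4/3$. Under neither definition is there an absorbing phase above $\gamma=3$.

The behaviour at $\gamma=2$ reflects a close competition. At early times, low degree neighbours supply a pinning field $\Lambda\eps t$ per link. By \eqref{window}, an uncertainty $y\eps t$ in this field leaves undecided a set of nodes of weight about $\eps t\ln[(\Lambda+y)/(\Lambda-y)]$. For small $y$ this is $(2/\Lambda)y\eps t$. The uncertainty thus contracts because $\pi/2+\ln2>2$. The mean field theory of Ref.~\cite{zhou} omits the pinning field and cannot see this effect.

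Our results are asymptotic. The small parameter at $\gamma=2$ decays only as $2/\ln N$, so a smooth crossover at $N\le1600$ is compatible with a jump in the limit. The ensembles also differ. Ref.~\cite{ks} wires the nodes sequentially, beginning with the largest degree, whereas we pair the stubs uniformly and keep multiple links. Our theorems do not cover that procedure. The difference may matter for $F$, which was reported to decrease with $N$ for $1\lesssim\gamma<2$. In the configuration model, isolated pairs force $F\to1$ there. If freezing is defined by a nonzero residual energy, the pairs play no role, and the threshold is $\gamma=1$.

For fixed $\gamma>2$ we have shown that $m_{sat}$ stays below $1$, and that it is small when $\gamma$ is close to $2$. We have not shown that it tends exactly to zero. That question remains open, as does a corresponding treatment of the Barab\'asi--Albert and Watts--Strogatz networks studied in Ref.~\cite{ks}.

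\begin{thebibliography}{99}
\bibitem{spirin} V. Spirin, P. L. Krapivsky and S. Redner, Phys. Rev. E \textbf{65}, 016119 (2001).
\bibitem{hagg} O. H\"aggstr\"om, Physica A \textbf{310}, 275 (2002).
\bibitem{gns} R. Gheissari, C. M. Newman and D. L. Stein, \emph{Zero-temperature dynamics in the dilute Curie--Weiss model}, arXiv:1707.08875.
\bibitem{bcott} I. Benjamini, S.-O. Chan, R. O'Donnell, O. Tamuz and L.-Y. Tan, \emph{Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs}, arXiv:1405.2486.
\bibitem{cklt} D. Chakraborti, J. H. Kim, J. Lee and T. Tran, \emph{Majority dynamics on sparse random graphs}, arXiv:2105.12709.
\bibitem{goel} G. Goel and A. Sah, \emph{Majority dynamics on sparse random graphs}, arXiv:2609.14957.
\bibitem{zhou} H. Zhou and R. Lipowsky, Proc. Natl. Acad. Sci. USA \textbf{102}, 10052 (2005).
\bibitem{cps} C. Castellano and R. Pastor-Satorras, J. Stat. Mech. P05001 (2006).
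\bibitem{abf} M. A. Abdullah, M. Bode and N. Fountoulakis, \emph{Local majority dynamics on preferential attachment graphs}, arXiv:1507.06818.
\bibitem{ks} A. Khaleque and P. Sen, \emph{Frozen states and active-absorbing phase transitions of the Ising model on networks}, arXiv:1503.00430.
\bibitem{ucm} M. Catanzaro, M. Bogu\~n\'a and R. Pastor-Satorras, Phys. Rev. E \textbf{71}, 027103 (2005).
\bibitem{hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\bibitem{df} P. Diaconis and D. Freedman, Ann. Probab. \textbf{8}, 745 (1980).
\bibitem{erdos} P. Erd\H{o}s, Bull. Amer. Math. Soc. \textbf{51}, 898 (1945).
\bibitem{filw} M. Feldman, N. Immorlica, B. Lucier and S. M. Weinberg, \emph{Reaching consensus via non-Bayesian asynchronous learning in social networks}, arXiv:1408.5192.
\end{thebibliography}

\end{document}
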